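\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\HS}{\mathscr H}
\newcommand{\KS}{\mathscr K}
\newcommand{\BB}{\mathcal B}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Nbar}{\overline{\N}}
\newcommand{\one}{\mathbf 1}
\newcommand{\im}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\lVert #1\rVert}
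\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\diso}{d_{\mathrm{iso}}}
\newcommand{\dque}{d_{\mathrm{que}}}
\newcommand{\Csa}{C^{\mathrm{sa}}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Norm resolvent convergence: optimal constants]
{Generalised norm resolvent convergence:\\ no loss of speed and optimal constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Post and Zimmer proved that generalised norm resolvent convergence based on
quasi-unitary equivalence, with speed $\delta_n$, implies convergence in the
sense of Weidmann with speed of order $\delta_n^{1/2}$. We show that Weidmann's
convergence always holds with speed of order $\delta_n$, and we determine the
optimal constant. It is $\sqrt{27/8}$ for closed operators and
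$(1+\sqrt5)/2$ for self-adjoint operators. For the modified version of
quasi-unitary equivalence, the optimal constants are $(1+\sqrt5)/2$ and
$\sqrt2$, respectively.
\end{abstract}

\maketitle

\section{Main results}

\subsection{Introduction}

Operators on perforated domains, thin tubes or refining graphs act in Hilbert
spaces that change with the parameter. There are two established ways to give a
meaning to norm convergence of their resolvents.
Weidmann~\cite[Sec.~9.3]{W00} places all spaces in a common one and subtracts
the resolvents there. Post~\cite{P06,P12} compares the resolvents through
identification operators which are unitary up to a small error; this is called
\emph{quasi-unitary equivalence} (QUE).

The main theorem of Post and Zimmer~\cite{PZ22} states that both approaches
lead to the same convergent sequences. Its quantitative form is not symmetric.
Weidmann's convergence with speed $\delta_n$ gives QUE-convergence with speed
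$\delta_n$, but the converse yields only $O(\delta_n^{1/2})$. The order
$\delta_n$ is recovered in~\cite{PZ22} if the identification operators are
partial isometries, or if the definition of QUE is strengthened. For the
strengthened definition, the sequel~\cite{PZ24} gives the constant $\sqrt3$,
shows that no constant below $\sqrt2$ is possible, and leaves the optimal value
open.

We prove that the order $\delta_n$ holds under the original definition, with no
further hypothesis. For both definitions we find the optimal constant, among
closed operators as well as among self-adjoint ones.

All Hilbert spaces are complex and separable, and we write $1$ for identity
operators. For $n\in\Nbar=\N\cup\{\infty\}$, let $A_n$ be a densely defined
closed operator in $\HS_n$. We fix a common resolvent point $z_0$ and set
$R_n=(A_n-z_0)^{-1}$.

\subsection{Convergence in the sense of Weidmann}

We use the formulation of~\cite{PZ22}, with isometries in place of inclusions.

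\begin{definition}[Weidmann's convergence]
Let $\delta_n\to0$. We say that $A_n$ \emph{Weidmann-converges} to $A_\infty$
\emph{with speed} $\delta_n$ if there are a Hilbert space $\HS$ (the
\emph{parent space}) and isometries $\iota_n\colon\HS_n\to\HS$, $n\in\Nbar$,
such that
\[
 D_n:=\iota_nR_n\iota_n^*-\iota_\infty R_\infty\iota_\infty^*
 \qquad\text{satisfies}\qquad \norm{D_n}\le\delta_n\quad(n\in\N).
\]
We write $P_n=\iota_n\iota_n^*$ for the associated projections.
\end{definition}

For arbitrary bounded operators $R_j$ in $\HS_j$ ($j=1,2$), the
\emph{isometric distance} of~\cite{PZ24} is
\[
 \diso(R_1,R_2)=\inf\norm{\iota_1R_1\iota_1^*-\iota_2R_2\iota_2^*},
\]
where $\iota_1,\iota_2$ run through all isometries of $\HS_1,\HS_2$ into a
common space.

\subsection{Convergence based on quasi-unitary equivalence}

For a bounded operator $J\colon\HS_1\to\HS_2$ put
\[
 B_1=1-J^*J,\qquad B_2=1-JJ^*.
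\]
A parameter $q\in\{1,2\}$ distinguishes the original version of QUE ($q=1$)
from the modified one ($q=2$). \emph{For $q=2$ we always require
$\norm J\le1$}, so that $B_j\ge0$. The \emph{error} of $J$ is
\begin{equation}\label{eq:error}
\begin{split}
 \delta^{(q)}_J(R_1,R_2)=\max\bigl\{
 &\norm{B_1^{1/q}R_1},\ \norm{B_2^{1/q}R_2},\ \norm{JR_1-R_2J},\\
 &\norm{B_1^{1/q}R_1^*},\ \norm{B_2^{1/q}R_2^*},\ \norm{JR_1^*-R_2^*J}\bigr\}.
\end{split}
\end{equation}
As in~\cite[Subsecs.~1.3 and~1.6]{PZ22}, each estimate is imposed on the
adjoints as well. We set $\dque^{(q)}(R_1,R_2)=\inf_J\delta_J^{(q)}(R_1,R_2)$.

\begin{definition}[QUE-convergence]
Let $\delta_n\to0$. We say that $A_n$ \emph{QUE$_q$-converges} to $A_\infty$
\emph{with speed} $\delta_n$ if there are \emph{identification operators}
$J_n\colon\HS_n\to\HS_\infty$ with
$\delta^{(q)}_{J_n}(R_n,R_\infty)\le\delta_n$ for all $n\in\N$.
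\end{definition}

The definition in~\cite{PZ22} is the case $q=1$ together with the condition
$\norm{J_n}\le1+\delta_n$. Our upper bounds do not need this condition, and all
our examples for the lower bounds satisfy it. Since
$\norm{B^{1/2}R}^2=\norm{R^*BR}$, the case $q=2$ is the modification proposed
in~\cite[Subsec.~2.3]{PZ22}; see also Remark~\ref{rem:pz24}.

\subsection{Main result and structure of the paper}

Let $\varphi=(1+\sqrt5)/2\approx1.618$, and define four constants as follows.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|ll}
 & closed operators & self-adjoint operators\\ \hline
 original QUE ($q=1$) & $C_1=\sqrt{27/8}\approx1.837$ & $\Csa_1=\varphi$\\
 modified QUE ($q=2$) & $C_2=\varphi$ & $\Csa_2=\sqrt2$
\end{tabular}
\end{center}

\begin{theorem}[main theorem]\label{thm:main}
Let $q\in\{1,2\}$.
\begin{enumerate}
\item\label{main.a}
If $A_n$ QUE$_q$-converges to $A_\infty$ with speed $\delta_n$, then $A_n$
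Weidmann-converges to $A_\infty$ with speed $C_q\delta_n$.
\item\label{main.b}
If in addition all $A_n$, $n\in\Nbar$, are self-adjoint, then every null
sequence $\delta_n'>\Csa_q\delta_n$ is a speed of Weidmann's convergence. Here
$z_0$ may be real or non-real.
\item\label{main.c}
All four constants are optimal, even asymptotically. For every $z_0\in\C$ there
is a QUE$_q$-convergent sequence with speed $\delta_n>0$, contractive
identification operators and normal limit such that
\[
 \liminf_{n\to\infty}\,\norm{D_n}/\delta_n\ge C_q
\]
for every choice of parent space and isometries. There is also such a sequence
of self-adjoint operators, with self-adjoint limit and with $\Csa_q$ in place
of $C_q$.
\end{enumerate}
\end{theorem}

For $q=1$, the loss of speed in~\cite{PZ22} cannot be avoided as long as one
insists on the factorisation $J_n=\iota_\infty^*\iota_n$
(Example~\ref{ex:loss}). It disappears after an explicit correction of $J_n$,
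which is no larger than the error already present.

\begin{theorem}[properties of the parent space]\label{thm:parent}
In Theorem~\ref{thm:main}\,\eqref{main.a} the isometries can be chosen to depend
only on $q$ and $(J_n)_n$, and such that
$\wt J_n:=\iota_\infty^*\iota_n$ equals $J_n$ if $q=2$, while for $q=1$
\begin{gather*}
 \wt J_n=2J_n\bigl(3-2J_n^*J_n+3(J_n^*J_n)^2\bigr)^{-1/2},\\
 \norm{(\wt J_n-J_n)R_n}\le\delta_n,\qquad
 \norm{(\wt J_n^*-J_n^*)R_\infty}\le\delta_n .
\end{gather*}
In Theorem~\ref{thm:main}\,\eqref{main.b} they can be chosen such that
$P_nP_\infty=P_\infty P_n$. With these choices, $P_n\to P_\infty$ strongly in
both cases.
\end{theorem}

\begin{corollary}[optimal comparison of the distances]\label{cor:dist}
For bounded operators $R_1,R_2$ and $q\in\{1,2\}$ we have
\[
 \dque^{(q)}(R_1,R_2)\le\diso(R_1,R_2)\le C_q\,\dque^{(q)}(R_1,R_2).
\]
For self-adjoint $R_1,R_2$, the constant $C_q$ may be replaced by $\Csa_q$.
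None of these inequalities holds with a better constant.
\end{corollary}

The proof has three steps.
\begin{itemize}
\item In the \textbf{first step} (Section~\ref{sec:closed}) we treat closed
operators. For $q=1$ we build from $J$ an invertible $2\times2$ operator matrix
that contains $B_1$ and $B_2$ rather than their square roots. Its unitary polar
factor provides the isometries.
\item In the \textbf{second step} (Section~\ref{sec:sa}) we compare the ranks
of spectral projections of self-adjoint operators, and match approximate
eigenbases of the two resolvents.
\item In the \textbf{last step} (Section~\ref{sec:examples}) we prove
optimality. Diagonal operators suffice in the self-adjoint case. For closed
operators the obstruction is a Fredholm index.
\end{itemize}

\subsection{Comments on existing literature}

The closest results are those of~\cite{PZ22,PZ24} described above. The first
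inequality in Corollary~\ref{cor:dist} and the way we join the spaces in
Lemma~\ref{lem:glue} come from these papers. A comparison of the variants of
QUE is announced in~\cite{PZ24}; we have not seen it. Khrabustovskyi and
Post~\cite[Thm.~3.5]{KP21} bound the Hausdorff distance of the spectra of
non-negative operators by treating the spectrum of the resolvents near $0$ and
away from $0$ separately, and we do the same in Section~\ref{sec:sa}. Teschl,
Wang, Xie and Zhou~\cite{TWXZ26} study a non-quantitative notion of norm
resolvent convergence, in which $B_1$ and $B_2$ themselves tend to $0$ in norm.

Several of our tools are classical. The unitary in Proposition~\ref{prp:q2} is
Halmos' dilation~\cite{H50}; its first column is the isometry used
in~\cite{PZ22}. Lemma~\ref{lem:polar} is a commutator form of the perturbation
bound for the polar factor, cf.~\cite{L95}. Lemma~\ref{lem:arc} goes back to
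Davis and Kahan~\cite{DK70} for a line and to Bhatia and Davis~\cite{BD84} for
a circle. Matching spectral multiplicities is the standard approach to
distances between unitary orbits~\cite{AD84,BD84,D86}. The cut-off in
Subsection~\ref{ssec:index} is a quasicentral approximate unit~\cite{A77}. We
include proofs of the versions we need.

\subsection{Further comments}

\begin{remark}[the distance used in~\cite{PZ24}]\label{rem:pz24}
The quasi-unitary distance of~\cite[Subsec.~1.1]{PZ24} is $\dque^{(2)}$ with the
two terms $\norm{B_j^{1/2}R_j^*}$ omitted from~\eqref{eq:error}. If $R_j$ is
normal, then $\norm{B_j^{1/2}R_j^*}=\norm{B_j^{1/2}R_j}$.
Proposition~\ref{prp:q2} needs only one of the two terms, and either will do.
Hence, for the distance exactly as defined in~\cite{PZ24}, the optimal constant
is $\sqrt2$ for self-adjoint pairs and $\varphi$ for pairs with at least one
normal member. For arbitrary pairs it is at least $\varphi$. We claim no upper
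bound for two non-normal operators when both terms are omitted.
\end{remark}

\begin{remark}[the self-adjoint case]
In Theorem~\ref{thm:main}\,\eqref{main.b} we do not claim that the speed
$\Csa_q\delta_n$ itself is attained, and we do not compare
$\iota_\infty^*\iota_n$ with $J_n$. If closeness to $J_n$ matters, one should
use part~\eqref{main.a}.
\end{remark}

\section{From QUE-convergence to Weidmann's convergence: closed operators}
\label{sec:closed}

Whenever only the indices $1$ and $2$ occur, $R_1$ and $R_2$ denote arbitrary
bounded operators in $\HS_1$ and $\HS_2$.

\subsection{Parent spaces}

We first recall the easy direction.

\begin{lemma}[from isometries to identification operators]\label{lem:easy}
Let $\iota_j\colon\HS_j\to\HS$ be isometries,
$D=\iota_1R_1\iota_1^*-\iota_2R_2\iota_2^*$ and $J=\iota_2^*\iota_1$. Then
\[
 \delta_J^{(1)}(R_1,R_2)\le\delta_J^{(2)}(R_1,R_2)\le\norm D .
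\]
\end{lemma}

\begin{proof}
The first inequality follows from $0\le B_j\le1$. Next,
$JR_1-R_2J=\iota_2^*D\iota_1$. With $P=\iota_2\iota_2^*$ we have
$\norm{B_1^{1/2}g}=\norm{(1-P)\iota_1g}$ for $g\in\HS_1$, and
$(1-P)\iota_1R_1=(1-P)D\iota_1$. Hence $\norm{B_1^{1/2}R_1}\le\norm D$. For the
other terms, exchange the indices or pass to $D^*$.
\end{proof}

\begin{example}[the identification operators have to be changed]\label{ex:loss}
Let $\HS_n=\C$ and $R_n=1$ for $n\in\Nbar$, and let $J_n=(1-\delta_n)^{1/2}$
with $0<\delta_n<1$. The error of $J_n$ is $\delta_n$ for $q=1$ and
$\delta_n^{1/2}$ for $q=2$. By Lemma~\ref{lem:easy}, any isometries with
$\iota_\infty^*\iota_n=J_n$ satisfy $\norm{D_n}\ge\delta_n^{1/2}$.
\end{example}

The next lemma reduces the upper bounds to statements about two operators.

\begin{lemma}[joining parent spaces]\label{lem:glue}
Let $\alpha_n\colon\HS_n\to\KS_n$ and $\beta_n\colon\HS_\infty\to\KS_n$ be
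isometries for $n\in\N$. Then there are a space $\HS$ and isometries
$V_n\colon\KS_n\to\HS$ such that $\iota_\infty:=V_n\beta_n$ is independent
of~$n$. With $\iota_n:=V_n\alpha_n$ we have
\[
 \norm{D_n}=\norm{\alpha_nR_n\alpha_n^*-\beta_nR_\infty\beta_n^*},
 \qquad \iota_\infty^*\iota_n=\beta_n^*\alpha_n .
\]
If $\alpha_n\alpha_n^*$ and $\beta_n\beta_n^*$ commute, then so do $P_n$ and
$P_\infty$. If $\norm{D_n}\to0$, then $P_n\to P_\infty$ strongly.
\end{lemma}

\begin{proof}
Let $\mathscr G_n=\KS_n\ominus\ran\beta_n$ and
$\HS=\HS_\infty\oplus\bigoplus_{n\in\N}\mathscr G_n$. Let $V_ng$ have the
component $\beta_n^*g$ in $\HS_\infty$, the component $(1-\beta_n\beta_n^*)g$ in
$\mathscr G_n$, and no other. Then $V_n$ is an isometry and $V_n\beta_n$ is the
inclusion of $\HS_\infty$. All claims but the last follow from $V_n^*V_n=1$.

On $\mathscr G_k$, both $P_\infty$ and $P_n$ ($n\ne k$) vanish. Moreover,
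$(1-P_n)\iota_\infty R_\infty=-(1-P_n)D_n\iota_\infty\to0$, and $R_\infty$ has
dense range. Thus $P_nf\to P_\infty f$ on a dense subspace, and hence on $\HS$.
\end{proof}

For two operators, the parent space will be $\HS_2\oplus\HS_1$. Put
\[
 S_1=R_1\oplus0\ \text{ in }\HS_1\oplus\HS_2,\qquad
 S_2=R_2\oplus0\ \text{ in }\HS_2\oplus\HS_1 .
\]
A unitary $U\colon\HS_1\oplus\HS_2\to\HS_2\oplus\HS_1$ defines isometries
$\iota_1f=U(f,0)$ and $\iota_2g=(g,0)$. The operator $\iota_2^*\iota_1$ is the
upper left entry of $U$, and
\begin{equation}\label{eq:U}
 \norm{\iota_1R_1\iota_1^*-\iota_2R_2\iota_2^*}
 =\norm{US_1U^*-S_2}=\norm{US_1-S_2U}.
\end{equation}
The norm of an operator matrix is at most the norm of the scalar matrix formed
by bounds for the norms of its entries. In particular, for $t>0$,
\begin{equation}\label{eq:block}
 \left\lVert\begin{pmatrix}tZ_1&Z_2\\Z_3&0\end{pmatrix}\right\rVert
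 \le\frac{t+\sqrt{t^2+4}}2\,\max_k\norm{Z_k}.
\end{equation}

\subsection{The modified version of QUE}

\begin{proposition}[the constant $\varphi$]\label{prp:q2}
For a contraction $J$ there are isometries $\iota_1,\iota_2$, depending only on
$J$, such that $\iota_2^*\iota_1=J$ and
\[
 \norm{\iota_1R_1\iota_1^*-\iota_2R_2\iota_2^*}
 \le\varphi\max\bigl\{\norm{JR_1-R_2J},\norm{B_1^{1/2}R_1},
 \norm{B_2^{1/2}R_2^*}\bigr\}.
\]
The same bound holds with $R_1,R_2$ replaced by their adjoints on the right-hand
side.
\end{proposition}

\begin{proof}
From $JB_1=B_2J$ we get $JB_1^{1/2}=B_2^{1/2}J$. Therefore
\[
 U=\begin{pmatrix}J&B_2^{1/2}\\B_1^{1/2}&-J^*\end{pmatrix}
 \quad\text{is unitary, and}\quad
 US_1-S_2U=\begin{pmatrix}JR_1-R_2J&-R_2B_2^{1/2}\\B_1^{1/2}R_1&0\end{pmatrix}.
\]
Now use~\eqref{eq:U} and~\eqref{eq:block} with $t=1$. The last claim holds
because the left-hand side is unchanged when we take adjoints.
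\end{proof}

\subsection{The original version of QUE}

For $q=1$ the square roots in Halmos' dilation have to be avoided. We therefore
start from an operator that is merely invertible, and make it unitary
afterwards.

\begin{lemma}[commutators with a polar factor]\label{lem:polar}
Let $T\colon\KS_1\to\KS_2$ be bounded and invertible with
$\norm{T^{-1}}\le1/m$, and let $U=T(T^*T)^{-1/2}$. For bounded operators $S_j$
in $\KS_j$ we have
\[
 \norm{US_1-S_2U}\le\frac1m
 \max\bigl\{\norm{TS_1-S_2T},\norm{TS_1^*-S_2^*T}\bigr\}.
\]
\end{lemma}

\begin{proof}
In $\KS_1\oplus\KS_2$ consider
\[
 H=\begin{pmatrix}0&T^*\\T&0\end{pmatrix},\qquad
 M=\begin{pmatrix}S_1&0\\0&S_2\end{pmatrix}.
\]
Then $H$ is self-adjoint, $H^2\ge m^2$, and $\norm{[H,M]}$ is the maximum in the
claim. The lower left entry of $\sgn H=H\abs H^{-1}$ is $U$, so that of
$[\sgn H,M]$ is $US_1-S_2U$. By the spectral theorem,
\[
 \sgn H=\lim_{L\to\infty}\frac1\pi\int_{-L}^L(H-\im s)^{-1}\,\mathrm ds
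\]
in operator norm. Since
$[(H-\im s)^{-1},M]=-(H-\im s)^{-1}[H,M](H-\im s)^{-1}$, we obtain
\[
 \norm{[\sgn H,M]}\le\frac{\norm{[H,M]}}\pi\int_\R\frac{\mathrm ds}{m^2+s^2}
 =\frac{\norm{[H,M]}}m .\qedhere
\]
\end{proof}

\begin{proposition}[the constant $\sqrt{27/8}$]\label{prp:q1}
For every bounded $J$ there are isometries $\iota_1,\iota_2$, depending only on
$J$, such that with $\delta=\delta_J^{(1)}(R_1,R_2)$ we have
\[
 \norm{\iota_1R_1\iota_1^*-\iota_2R_2\iota_2^*}\le\sqrt{27/8}\;\delta .
\]
Moreover, $\wt J:=\iota_2^*\iota_1=2J(3-2J^*J+3(J^*J)^2)^{-1/2}$, and
\[
 \norm{(\wt J-J)R_1}\le\delta,\qquad\norm{(\wt J^*-J^*)R_2}\le\delta .
\]
\end{proposition}

\begin{proof}
Let $t=2/\sqrt3$ and
\[
 T=\begin{pmatrix}tJ&B_2\\B_1&-tJ^*\end{pmatrix}
 \colon\HS_1\oplus\HS_2\to\HS_2\oplus\HS_1 .
\]
Because $JB_1=B_2J$, the off-diagonal entries of $T^*T$ and $TT^*$ vanish, and
\[
 T^*T=p(J^*J)\oplus p(JJ^*),\qquad TT^*=p(JJ^*)\oplus p(J^*J),
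\]
where
\[
 p(s)=(1-s)^2+t^2s=\frac89+\Bigl(s-\frac13\Bigr)^2 .
\]
Thus $T$ is invertible with $\norm{T^{-1}}\le\sqrt{9/8}$, whatever the norm of
$J$ is. Furthermore,
\[
 TS_1-S_2T=\begin{pmatrix}t(JR_1-R_2J)&-R_2B_2\\B_1R_1&0\end{pmatrix}.
\]
We have $(t+\sqrt{t^2+4})/2=\sqrt3$, so by~\eqref{eq:block} this operator has
norm at most $\sqrt3\,\delta$. The same applies to $TS_1^*-S_2^*T$. For the
unitary $U=T(T^*T)^{-1/2}$, Lemma~\ref{lem:polar} gives
$\norm{US_1-S_2U}\le\sqrt{9/8}\cdot\sqrt3\,\delta$. By~\eqref{eq:U}, this is the
first claim.

The upper left entry of $U$ is $\wt J=tJp(J^*J)^{-1/2}$, which is the stated
formula. From $t^2-p(s)=(1-s)(s+1/3)$ we get
\[
 \wt J-J=Jh(J^*J)B_1,\qquad
 h(s)=\frac{s+1/3}{t\sqrt{p(s)}+p(s)} .
\]
For $s\ge0$ we have $\frac43\sqrt s\le t\sqrt{p(s)}$ and
$\sqrt s\,(s-1)\le\frac12(s+(s-1)^2)\le p(s)$. Adding these gives
$\sqrt s\,h(s)\le1$. Hence $\norm{Jh(J^*J)}\le1$, and
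$\norm{(\wt J-J)R_1}\le\norm{B_1R_1}\le\delta$. The last estimate follows in the
same way from $\wt J^*=tJ^*p(JJ^*)^{-1/2}$.
\end{proof}

Propositions~\ref{prp:q2} and~\ref{prp:q1} together with Lemma~\ref{lem:glue}
prove Theorem~\ref{thm:main}\,\eqref{main.a} and the corresponding part of
Theorem~\ref{thm:parent}.

\section{Self-adjoint operators: better constants}\label{sec:sa}

The resolvent of a self-adjoint operator at $z_0$ is normal, with spectrum in
\[
 \Gamma=\{(\lambda-z_0)^{-1}\mid\lambda\in\R\setminus\{z_0\}\}\cup\{0\}.
\]
This set is the real line if $z_0\in\R$, and a circle otherwise. Throughout this
section, $\Gamma\subset\C$ is a line or a circle with $0\in\Gamma$, and
$R_1,R_2$ are bounded normal operators with spectra in $\Gamma$. An \emph{arc}
is a non-empty connected proper subset of $\Gamma$, possibly a point. For
$G\subset\Gamma$ and $d>0$ we write
\[
 G_d=\{z\in\Gamma\mid\dist(z,G)<d\},
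\]
with the Euclidean distance of $\C$. Spectral projections are denoted by
$\one_G(R_j)$.

\subsection{Ranks of spectral projections}

\begin{lemma}[separated arcs]\label{lem:arc}
Let $I$ be a compact arc and $F=\Gamma\setminus I_d$. For every bounded $J$,
\[
 \norm{\one_F(R_2)J\one_I(R_1)}\le\norm{JR_1-R_2J}/d .
\]
\end{lemma}

\begin{proof}
Let $N_1$ and $N_2$ be the restrictions of $R_1$ to $\ran\one_I(R_1)$ and of
$R_2$ to $\ran\one_F(R_2)$, and let $Z=\one_F(R_2)J$, acting between these
spaces. Then $\norm{ZN_1-N_2Z}\le\eta:=\norm{JR_1-R_2J}$.

Suppose that, for some $w\in\C$ and $\rho\ge0$, one of the sets $I,F$ lies in
$\{\abs{z-w}\le\rho\}$ and the other in $\{\abs{z-w}\ge\rho+d\}$. One of the
operators $Z(N_1-w)$ and $(N_2-w)Z$ then has norm at most $\rho\norm Z$, and the
other has norm at least $(\rho+d)\norm Z$. Hence $d\norm Z\le\eta$, as claimed.

If $\Gamma$ is a line, take the midpoint of $I$ as $w$. If $\Gamma$ is a circle
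and $F\neq\emptyset$, we may assume after a rigid motion that
\[
 I=\{re^{\im\theta}\mid\abs\theta\le\alpha\},\qquad
 F=\{re^{\im\theta}\mid\beta\le\abs\theta\le\pi\},
\]
with $0\le\alpha<\beta\le\pi$ and $\abs{re^{\im\beta}-re^{\im\alpha}}=d$. If
$\alpha+\beta\ne\pi$, the line through $re^{\im\alpha}$ and $re^{\im\beta}$
meets the real axis at
\[
 w=r\cos\frac{\beta-\alpha}2\Big/\cos\frac{\beta+\alpha}2,
 \qquad\text{and}\qquad\abs w\ge r .
\]
So the distances from $w$ to these two points differ by exactly $d$. As
$\abs{re^{\im\theta}-w}$ is a monotone function of $\abs\theta\in[0,\pi]$, we
have the required separation. If $\alpha+\beta=\pi$, enlarge $F$ by decreasing
$\beta$ slightly, and pass to the limit.
\end{proof}

\begin{lemma}[rank inequality]\label{lem:rank}
Let $\delta=\delta_J^{(q)}(R_1,R_2)$ and $d>\Csa_q\delta$. If $G\subset\Gamma$
is a finite union of compact arcs with $\dist(0,G)\ge d$, then
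\[
 \rank\one_G(R_1)\le\rank\one_{G_d}(R_2),\qquad
 \rank\one_G(R_2)\le\rank\one_{G_d}(R_1).
\]
\end{lemma}

\begin{proof}
Since $\delta_{J^*}^{(q)}(R_2,R_1)=\delta$, it suffices to prove the first
inequality. The condition $d>\Csa_q\delta$ is equivalent to
\begin{equation}\label{eq:threshold}
 (\delta/d)^q+(\delta/d)^2<1 .
\end{equation}

Assume first that $G=I$ is a single arc. Each $f\in\ran\one_I(R_1)$ can be
written as $f=R_1g$ with $\norm g\le\norm f/d$. Thus
$\norm{B_1^{1/q}f}\le(\delta/d)\norm f$, and for both values of $q$ we obtain
\[
 \norm f^2-\norm{Jf}^2=\langle B_1f,f\rangle\le(\delta/d)^q\norm f^2 .
\]
If also $\one_{I_d}(R_2)Jf=0$, then $\norm{Jf}\le(\delta/d)\norm f$ by
Lemma~\ref{lem:arc}, and~\eqref{eq:threshold} forces $f=0$. So
$\one_{I_d}(R_2)J$ is injective on $\ran\one_I(R_1)$, which gives the claim.

In general, $G_d$ does not contain $0$, so it is a finite disjoint union of open
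arcs. For each such arc $O$, let $I$ be the smallest compact arc in $O$ that
contains $G\cap O$. The end points of $I$ belong to $G$. The distance from a
point of $\Gamma\setminus I$ to $I$ is attained at an end point, so
$I_d\subset G_d$. As $I_d$ is connected, $I_d\subset O$. In particular
$0\notin I_d$, that is, $\dist(0,I)\ge d$. By the first case,
$\rank\one_{G\cap O}(R_1)\le\rank\one_O(R_2)$. Now sum over $O$.
\end{proof}

\subsection{Construction of the isometries}

\begin{proposition}[the constants $\varphi$ and $\sqrt2$]\label{prp:sa}
For every $\delta'>\Csa_q\,\delta_J^{(q)}(R_1,R_2)$ there are isometries
$\iota_1,\iota_2$ such that $\iota_1\iota_1^*$ and $\iota_2\iota_2^*$ commute
and
\[
 \norm{\iota_1R_1\iota_1^*-\iota_2R_2\iota_2^*}\le\delta'.
\]
\end{proposition}

\begin{proof}
Choose $d>\Csa_q\delta_J^{(q)}(R_1,R_2)$ and $\eps>0$ with $d+4\eps\le\delta'$.

\emph{Discretisation.}
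Cover both spectra by disjoint arcs $\Delta_1,\dots,\Delta_m$ of diameter at
most $\eps$, and pick $z_k\in\Delta_k$. Let $\BB_{j,k}$ be an orthonormal basis
of $\ran\one_{\Delta_k}(R_j)$, and $\BB_j=\bigcup_k\BB_{j,k}$. The operator
$R_j'=\sum_kz_k\one_{\Delta_k}(R_j)$ is diagonal in the basis $\BB_j$, and
$\norm{R_j-R_j'}\le\eps$.

Call $k$ \emph{large} if $\abs{z_k}\ge d+\eps$, and call $k$ and $l$
\emph{adjacent} if $\abs{z_k-z_l}\le d+2\eps$. We use the same words for basis
vectors with these indices. For a non-empty set $K$ of large indices, let $K'$
be the set of indices adjacent to some element of $K$. Lemma~\ref{lem:rank}
applies to $G=\bigcup_{k\in K}\overline{\Delta_k}$, and $\Delta_l$ can meet
$G_d$ only if $l\in K'$. Hence
\begin{equation}\label{eq:hall}
 \sum_{k\in K}\#\BB_{1,k}\le\sum_{l\in K'}\#\BB_{2,l}.
\end{equation}

\emph{Two injections.}
We construct an injection $\psi_1$ from the large vectors of $\BB_1$ into
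$\BB_2$ that sends each vector to an adjacent one. Split every infinite
$\BB_{2,l}$ into $m$ infinite parts. If a large $k$ is adjacent to some $l$ with
infinite $\BB_{2,l}$, inject $\BB_{1,k}$ into the $k$-th part of this set. The
remaining large indices are adjacent only to indices $l$ with finite
$\BB_{2,l}$. By~\eqref{eq:hall} they carry finitely many vectors, and every set
of these vectors has at least as many neighbours in $\BB_2$ as it has elements.
Hall's marriage theorem injects them into their neighbours, none of which has
been used before. In the same way we obtain an injection $\psi_2$ from the large
vectors of $\BB_2$ into $\BB_1$.

\emph{One matching.}
We combine the injections by the Schr\"oder--Bernstein argument. On the disjoint
union $\BB_1\sqcup\BB_2$, draw an arrow from every large vector to its image. At
most one arrow leaves each vertex and at most one enters it, so the components
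are directed paths and cycles.

If a component has a first vertex, pair the first with the second, the third
with the fourth, and so on. Only a last vertex can be left over, and it is not
large since no arrow leaves it. In any other component an arrow enters every
vertex. There we pair each large $e\in\BB_1$ with $\psi_1(e)$, which also covers
all vertices of the component in $\BB_2$. Altogether we get disjoint pairs, each
consisting of a vector of $\BB_1$ and an adjacent vector of $\BB_2$, which cover
all large vectors.

\emph{The parent space.}
Let $X$ be the set obtained from $\BB_1\sqcup\BB_2$ by identifying paired
vectors. The inclusions $\BB_j\to X$ induce isometries
$\iota_j\colon\HS_j\to\ell^2(X)$ whose range projections are diagonal and hence
commute. The operator $\iota_1R_1'\iota_1^*-\iota_2R_2'\iota_2^*$ is diagonal as
well. Its entries are of the form $z_k-z_l$ with $k,l$ adjacent, or $\pm z_k$
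with $k$ not large. So its norm is at most $d+2\eps$, and replacing $R_j'$ by
$R_j$ adds at most $2\eps$.
\end{proof}

Proposition~\ref{prp:sa} and Lemma~\ref{lem:glue} prove
Theorem~\ref{thm:main}\,\eqref{main.b} and the rest of
Theorem~\ref{thm:parent}.

\section{Examples}\label{sec:examples}

The first two subsections prove Theorem~\ref{thm:main}\,\eqref{main.c}. We fix
$q\in\{1,2\}$ and $z_0\in\C$.

\subsection{Optimality for self-adjoint operators}\label{ssec:diag}

Let $\lambda_k=\operatorname{Re}z_0+k!$ and $r_k=(\lambda_k-z_0)^{-1}$. Then
$\abs{r_k}$ is decreasing, $k!\,\abs{r_k}\to1$, and
\[
 \abs{r_k-r_{k+1}}=\bigl((k+1)!-k!\bigr)\abs{r_k}\,\abs{r_{k+1}}\le\abs{r_k}.
\]
Put $c=1/\Csa_q$, so that $(1-c^2)^{1/q}=c$. In $\ell^2(\N)$ define
\begin{align*}
 A_\infty&=\diag(\lambda_1,\lambda_2,\dots),\\
 A_n&=\diag(\lambda_1,\dots,\lambda_{n-1},\lambda_{n+1},\lambda_{n+2},\dots),\\
 J_n&=\diag(1,\dots,1,c,c,\dots),
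\end{align*}
where the first $n-1$ entries of $J_n$ equal $1$. All six terms
in~\eqref{eq:error} are bounded by $\delta_n:=c\abs{r_n}$.

For any isometries, $r_n$ is an eigenvalue of
$\iota_\infty R_\infty\iota_\infty^*$, while $\iota_nR_n\iota_n^*$ is normal
with spectrum $\{0\}\cup\{r_k\mid k\ne n\}$. Applying $D_n$ to the eigenvector,
we get for $n\ge2$
\[
 \norm{D_n}\ge\min\bigl\{\abs{r_n}-\abs{r_{n+1}},\ \abs{r_{n-1}}-\abs{r_n}\bigr\}
 =(1-o(1))\abs{r_n}.
\]
Hence $\liminf\norm{D_n}/\delta_n\ge\Csa_q$.

\subsection{Optimality for closed operators}\label{ssec:index}

Let $S$ be the unilateral shift in $\ell^2(\N)$, and let $\mathscr T$ be the
$C^*$-algebra it generates. We use the following standard fact,
see~\cite[Ch.~7]{Do98}. There is a $*$-homomorphism $\sym$ from $\mathscr T$
onto the continuous functions on the unit circle, with $(\sym S)(\zeta)=\zeta$,
whose kernel is the ideal of all compact operators. Consequently,
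\[
 \inf\{\norm{Z+K}\mid K\text{ compact}\}=\norm{\sym Z}_\infty
 \qquad(Z\in\mathscr T).
\]

\subsubsection*{The building block}
Define elements of $\mathscr T$ by
\[
 Y=\frac{S+S^*}2,\qquad Q=1+Y-\im(1-Y^2)^{1/2},\qquad
 G=\frac{S-S^*}{2\im}+(1-Y^2)^{1/2}.
\]
Then $Q-1$ is unitary, $G$ is self-adjoint, $Q+\im G=1+S$, and
$\abs Q=(2+2Y)^{1/2}$. With $x=\abs{1+\zeta}\in[0,2]$ we have
\begin{equation}\label{eq:symbols}
 \sym\abs Q=x,\qquad
 \abs{\sym G}\le2\abs{\operatorname{Im}\zeta}=x\sqrt{4-x^2}.
\end{equation}
Put $\gamma=2/C_q$ and define continuous functions on $[0,2]$ by
\[
 v(x)=\min\{1,\gamma/x\}\quad(v(0)=1),\qquad c(x)=\bigl(1-v(x)^q\bigr)^{1/2}.
\]

\begin{lemma}[two scalar inequalities]\label{lem:scalar}
For $x\in[0,2]$ we have $v(x)x\le\gamma$ and $c(x)x\sqrt{4-x^2}\le\gamma$.
\end{lemma}

\begin{proof}
Only the second inequality for $x>\gamma$ needs proof. If $q=1$, then
$\gamma^2=32/27$, and with $x=\gamma y$ we have
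\[
 1-\frac{c(x)^2x^2(4-x^2)}{\gamma^2}
 =1-\frac4{27}\,y(y-1)(27-8y^2)
 =\frac{(2y-3)^2(8y^2+16y+3)}{27}\ge0 .
\]
If $q=2$, then $\gamma=\sqrt5-1$, so $4-\gamma^2=2\gamma$ and
\[
 c(x)^2x^2(4-x^2)=(x^2-\gamma^2)(4-x^2)\le\tfrac14(4-\gamma^2)^2=\gamma^2 .
 \qedhere
\]
\end{proof}

Our identification operator is the self-adjoint contraction $J=c(\abs Q)$. It
commutes with $Q$ and $Q^*$, and $B_1^{1/q}=B_2^{1/q}=V:=v(\abs Q)$. Modulo
compact operators, the pair $(1+S,Q)$ has error at most $\gamma$. A slow cut-off
now removes the compact errors.

Let $E_N$ and $F_N$ be the diagonal operators with entries $\sin\theta_k$ and
$\cos\theta_k$, where $\theta_k=\frac\pi2\min\{k/N,1\}$, and set
\[
 Q_N=Q+\im E_NGE_N .
\]
Since $1-E_N$ has finite rank, so does $Q_N-(1+S)$.

\begin{lemma}[error of the building block]\label{lem:block}
We have $\limsup_{N\to\infty}\delta_J^{(q)}(Q_N,Q)\le\gamma$.
\end{lemma}

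\begin{proof}
The commutators of $E_N$ and $F_N$ with $S$ and $S^*$ have norm at most
$\pi/(2N)$. Hence their commutators with any fixed element of $\mathscr T$ tend
to $0$ in norm. We claim that for $Z_0,Z_1\in\mathscr T$,
\begin{equation}\label{eq:cutoff}
 \limsup_{N\to\infty}\norm{F_NZ_0F_N+E_NZ_1E_N}
 \le\max\bigl\{\norm{Z_0},\norm{\sym Z_1}_\infty\bigr\}.
\end{equation}
Indeed, the operator on the left is the compression of $Z_0\oplus Z_1$ by the
isometry $f\mapsto(F_Nf,E_Nf)$, so its norm is at most
$\max\{\norm{Z_0},\norm{Z_1}\}$. As $E_N\to0$ strongly, adding a compact
operator to $Z_1$ does not change the upper limit. This
proves~\eqref{eq:cutoff}.

By Lemma~\ref{lem:scalar} and the functional calculus,
$\norm{VQ}=\norm{VQ^*}\le\gamma$. Writing $o(1)$ for operators that tend to $0$
in norm, we have
\begin{align*}
 VQ_N&=F_N\,VQ\,F_N+E_N\,V(1+S)\,E_N+o(1),\\
 VQ_N^*&=F_N\,VQ^*\,F_N+E_N\,V(1+S^*)\,E_N+o(1),\\
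 JQ_N-QJ&=-(JQ_N^*-Q^*J)=\im E_N\,JG\,E_N+o(1).
\end{align*}
By~\eqref{eq:symbols} and Lemma~\ref{lem:scalar}, the symbols of $V(1+S)$,
$V(1+S^*)$ and $JG$ are bounded by $\gamma$. Now apply~\eqref{eq:cutoff}.
\end{proof}

\subsubsection*{The convergent sequence}
Let $\eps_k=1/k!$, and choose $N(n)$ such that
$\delta_J^{(q)}(Q_{N(n)},Q)\le\gamma(1+1/n)$. In
$\bigoplus_{k\in\N}\ell^2(\N)$ put
\[
 R_\infty=\bigoplus_{k\in\N}\eps_kQ ,
\]
and let $R_n$ be the same operator with the $n$-th summand replaced by
$\eps_nQ_{N(n)}$.

Both $Q$ and $Q_N$ have real part $1+Y$, and
$\langle(1+Y)f,f\rangle=\frac12\norm{f+Sf}^2>0$ for $f\ne0$. So $R_n$ and
$R_n^*$ are injective for all $n\in\Nbar$. Therefore $A_n:=z_0+R_n^{-1}$ is
densely defined and closed with resolvent $R_n$, and $A_\infty$ is normal. Let
$J_n$ act as $J$ in the $n$-th summand and as the identity in all others. Then
$A_n$ QUE$_q$-converges to $A_\infty$ with speed
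\[
 \delta_n=\eps_n\gamma(1+1/n).
\]

\subsubsection*{The index obstruction}
Take any parent space with any isometries. Let $n\ge2$, and put
\[
 \rho=\eps_n-2\eps_{n+1}=\frac{n-1}{n+1}\,\eps_n,\qquad
 M_j=\iota_jR_j\iota_j^*-\eps_n\quad(j\in\{n,\infty\}).
\]
The operator $M_j$ is unitarily equivalent to the direct sum of $R_j-\eps_n$ and
of $-\eps_n$ acting in $(\ran\iota_j)^\perp$.

The normal operator $\eps_kQ$ has its spectrum on the circle
$\abs{z-\eps_k}=\eps_k$. The distance from $\eps_n$ to this circle is $\eps_n$
for $k\le n$, and $\eps_n-2\eps_k\ge\rho$ for $k>n$. Hence $M_\infty$ is
invertible with $\norm{M_\infty^{-1}}\le1/\rho$. Up to unitary equivalence and
an operator of finite rank, $M_n$ equals $\eps_nS\oplus M'$, where $M'$ is
invertible with $\norm{(M')^{-1}}\le1/\rho$. So $M_n$ is Fredholm of index $-1$,
and its inverse in the Calkin algebra has norm at most $1/\rho$.

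Suppose that $\norm{D_n}=\norm{M_n-M_\infty}<2\rho$. Then every operator on the
segment from $M_n$ to $M_\infty$ has distance less than $\rho$ from one of the
end points, and is therefore Fredholm by a Neumann series in the Calkin algebra.
The index would be constant along the segment, which is a contradiction. Thus
\[
 \frac{\norm{D_n}}{\delta_n}\ge\frac{2\rho}{\delta_n}
 =C_q\,\frac{n(n-1)}{(n+1)^2}\longrightarrow C_q .
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:dist}]
The inequalities follow from Lemma~\ref{lem:easy} and
Propositions~\ref{prp:q2}, \ref{prp:q1} and~\ref{prp:sa}. The lower bounds on
$\norm{D_n}$ in Subsections~\ref{ssec:diag} (with real $z_0$)
and~\ref{ssec:index} hold for each $n$ separately and for all isometries. They
are thus lower bounds on $\diso(R_n,R_\infty)$, and show that $\Csa_q$ and $C_q$
are optimal.

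For the first inequality, take $R_1=1$ and $R_2=1-\eps$ in $\C$, with
$0<\eps<1$. Then $\diso(R_1,R_2)\le\eps$. If $J\in\C$ has error
$\delta\le\eps$, then $\abs J^2\ge1-\eps$, and so
$\delta\ge\abs J\eps\ge\eps\sqrt{1-\eps}$. Hence
$\dque^{(q)}(R_1,R_2)/\diso(R_1,R_2)\to1$ as $\eps\to0$.
\end{proof}

\subsection{Discrete graphs and graph-like spaces}

Theorem~\ref{thm:main} turns every known QUE-estimate into an estimate of the
same order in a parent space. We illustrate this with the examples
in~\cite[Subsecs.~4.3--4.4]{PZ22}, where the identification operators are not
partial isometries.

\begin{example}[the unit interval and the Sierpi\'nski gasket]
The rescaled Laplacians on the dyadic path graphs QUE$_1$-converge to the
Neumann Laplacian on $[0,1]$ with speed $(1+\sqrt2)2^{-n}$, see~\cite{PS18}. The
speed obtained in~\cite{PZ22} for Weidmann's convergence is $O(2^{-n/2})$; the
order $2^{-n}$ is reached there only under an unproved spline estimate. With the
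corrected identification operators of Theorem~\ref{thm:parent} we obtain
unconditionally
\[
 \norm{D_n}\le\sqrt{27/8}\,(1+\sqrt2)\,2^{-n}<4.5\cdot2^{-n}.
\]
For the Sierpi\'nski gasket, the QUE-speed $O(5^{-n/2})$ of~\cite{PS18} likewise
gives Weidmann's convergence with speed $O(5^{-n/2})$ in place of
$O(5^{-n/4})$.
\end{example}

\begin{example}[embedded graph-like spaces]
The Neumann Laplacian on the $1/n$-neighbourhood of a compact metric graph with
straight edges QUE$_1$-converges to the standard Laplacian on the graph with
speed $O(n^{-1/2})$, see~\cite{P06,P12}. The general theorem of~\cite{PZ22}
gives the speed $O(n^{-1/4})$ for Weidmann's convergence, and it is remarked
there that the particular form of $J_n$ allows $O(n^{-1/2})$.
Theorem~\ref{thm:main} gives $O(n^{-1/2})$ directly from the QUE-estimates.
\end{example}

\end{document}
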